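\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\bG}{\mathbf{G}}\newcommand{\btG}{\tilde{\mathbf{G}}}
\newcommand{\bH}{\mathbf{H}}\newcommand{\bL}{\mathbf{L}}\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}\newcommand{\bS}{\mathbf{S}}\newcommand{\bT}{\mathbf{T}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cF}{\mathcal{F}}\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fS}{\mathfrak{S}}\newcommand{\ad}{\mathrm{ad}}\newcommand{\simc}{\mathrm{sc}}
\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Wh}{Wh}\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Unipotent Supports and Component Groups]{Unipotent Supports and Component Groups of Arbitrary Reductive Groups}
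\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\bG$ be a connected reductive group over a finite field, with Frobenius endomorphism $F$. For $\bG$ simple in good characteristic, H\'ezard, Lusztig and Taylor showed that each $F$-stable unipotent class supports an irreducible character of $\bG^F$ with generic denominator $|A(u)^F|$, where $u$ is a well-chosen representative. We prove this for every $\bG$ and every rational $u$. More precisely, generalised Whittaker spaces put a single family of characters in bijection with the pairs $(u,\phi)$, where $\phi\in\Irr(A(u)^F)$. In bad characteristic $p$ the equality can fail. We prove that it holds up to a power of $p$ for every class that is a unipotent support.
\end{abstract}
\maketitle

In what follows $\bG$ denotes a connected reductive algebraic group over $\overline{\mathbb{F}}_p$ and $F$ the Frobenius endomorphism of an $\mathbb{F}_q$-structure on it. Algebraic groups are printed in bold and their groups of fixed points in italics, so $G=\bG^F$. Nothing is assumed about $q$ or the centre $Z(\bG)$. The prime $p$ is good for $\bG$ in Sections \ref{sec:comp} to \ref{sec:almost} and arbitrary in Section \ref{sec:bad}.

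\section{Introduction}
Much of what is known about character values of $G$ at unipotent elements rests on two invariants of a character $\chi\in\Irr(G)$. The first is its \emph{unipotent support} $\Phi_G(\chi)$, an $F$-stable unipotent class of $\bG$ \cite{Lus92,GM00}. The second is its \emph{generic denominator} $n_\chi$, the reciprocal of the leading coefficient of its degree polynomial. They are linked through the component groups $A(v)=C_\bG(v)/C_\bG(v)^\circ$. The following was stated by Lusztig for connected centre \cite[13.4]{Lus84a}, verified in \cite{Hez04,Lus09}, and extended to all simple groups by Taylor \cite{Tay13,Tay14}.

\begin{thm}[H\'ezard, Lusztig, Taylor]\label{thm:old}
Let $\bG$ be simple, $p$ good and $\cO$ an $F$-stable unipotent class. Then some $\chi\in\Irr(G)$ has $\Phi_G(\chi)=\cO$ and $n_\chi=|A(u)^F|$, where $u\in\cO^F$ is well chosen.
\end{thm}

Here \emph{well chosen} means that $A(u)^F$ maps onto the component group of $u$ in the adjoint quotient. We remove all three restrictions, on $\bG$, on $u$ and, as far as is possible, on $p$. Write $\chi^*$ for the irreducible character that is Alvis--Curtis dual to $\chi$ up to sign. Write $\gamma_v$ for the character of Kawanaka's generalised Gelfand--Graev representation (GGGR) attached to $v$, and $[\cO^F]$ for a set of representatives of the $G$-classes in $\cO^F$.

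\begin{thm}\label{thm:good}
Let $p$ be good and $\cO$ an $F$-stable unipotent class. There is a family $\cF\subseteq\Irr(G)$ with unipotent support $\cO$ and a bijection $(v,\phi)\mapsto\chi_{v,\phi}$ from $\{(v,\phi)\mid v\in[\cO^F],\ \phi\in\Irr(A(v)^F)\}$ onto $\cF$ such that
\[
n_{\chi_{v,\phi}}=\frac{|A(v)^F|}{\phi(1)}\qquad\text{and}\qquad\langle\chi_{v,\phi}^*,\gamma_w\rangle=\phi(1)\,\delta_{v,w}\quad(w\in[\cO^F]).
\]
\end{thm}

Thus the full component group of any class, special or not, parametrises a family in the way that Lusztig's canonical quotient parametrises a family of unipotent characters. The bijection is not merely numerical: $\phi$ is read off from the action of the centraliser of $v$ on a Whittaker space (Theorem \ref{thm:main}).

\begin{thm}\label{thm:bad}
Let $p$ be arbitrary and let $\cO$ lie in the image of $\Phi_G$. For every $v\in\cO^F$ there is $\chi\in\Irr(G)$ with $\Phi_G(\chi)=\cO$ and $(n_\chi)_{p'}=|A(v)^F|_{p'}$.
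\end{thm}

Neither the hypothesis on $\cO$ nor the passage to $p'$-parts can be dropped (Remark \ref{rem:sharp}).

The closest earlier results are these. For connected centre, Geck and H\'ezard \cite[4.3, 4.4]{GH08} found for each rational class a character $\chi$ with $\langle\chi^*,\gamma_w\rangle=\delta_{v,w}$. In exceptional types they deduced all the multiplicities from Kawanaka's formulae. They took $p$ and $q$ large, a restriction lifted in \cite{Tay16}. Taylor \cite[\S\S5--6]{Tay13} found such characters for simple groups, except at the classes of spin and half-spin groups with non-abelian $A(v)$. For unipotent characters, multiplicities of this kind are studied in \cite{DLM14,BDT20}, and rational wave front sets of symplectic and orthogonal groups are studied in \cite{Wan26}.

Letting the centraliser act on a GGGR is Kawanaka's idea \cite{Kaw87}, developed by Brunat, Dudas and Taylor \cite{BDT20}. Our Lemma \ref{lem:formula} is a variant of their character formula. We combine it with Burnside's argument on averages of roots of unity and with a special case of Asai's twisting operator. The case-by-case work behind Theorem \ref{thm:old} is used as an input and is not reproved.

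Sections \ref{sec:comp} and \ref{sec:gggr} treat component groups and GGGRs. In Section \ref{sec:main} we state the main result and deduce it from two propositions, which are proved in Sections \ref{sec:family} and \ref{sec:almost}. Section \ref{sec:bad} contains the proof of Theorem \ref{thm:bad}.

\section{Component Groups}\label{sec:comp}
Fix a regular embedding $\bG\to\btG$. Let $\bG_\simc$ be the simply connected cover of the derived subgroup and $\bG_\ad$ the adjoint quotient. We identify the unipotent elements of these groups and write $A_\simc(v)$, $A_\ad(v)$ for the component groups in the last two. Bijective isotypic morphisms change none of our objects and will be ignored. If $Z(v)$ is the image of $Z(\bG)$ in $A(v)$, then $A(v)/Z(v)\cong A_\ad(v)$, which is also the component group of $v$ in $\btG$. We write $\fB_v$ for the Springer fibre. The twist of $v\in\cO^F$ by $b\in A(v)$ is denoted by $v_b$.

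The next three facts hold for all $p$. Counting $F$-conjugacy classes in $A(v)$ gives
\begin{equation}\label{eq:mass}
\sum_{v\in[\cO^F]}|A(v)^F|^{-1}=1.
\end{equation}
Comparing class sizes shows that
\begin{equation}\label{eq:split}
\text{the $\tilde G$-class of $v$ is a union of $|A(v)^F|/|A_\ad(v)^F|$ classes of $G$.}
\end{equation}
Finally, restriction from $\tilde G$ to $G$ is multiplicity free \cite{Lus88} and commutes with duality. If $\tilde\chi\in\Irr(\tilde G)$ restricts with $r$ constituents, then $r$ divides $|Z(\bG)/Z(\bG)^\circ|$ and is the number of linear characters of $\tilde G/G$ fixing $\tilde\chi$. Each constituent $\chi$ satisfies
\begin{equation}\label{eq:clifford}
\Phi_G(\chi)=\Phi_{\tilde G}(\tilde\chi),\qquad n_\chi=r\,n_{\tilde\chi}.
\end{equation}

From now on $p$ is good, so $n_\chi$ and $|A(v)|$ are prime to $p$. For $v\in G$ unipotent, choose an $F$-stable cocharacter $\lambda$ associated to $v$. The centraliser of $\lambda$ in $C_\bG(v)$ is a reductive complement to the unipotent radical \cite{Pre03}. Let $\bS_v$ be the normaliser, in this complement, of an $F$-stable Borel subgroup and an $F$-stable maximal torus of that Borel subgroup. Then $\bS_v$ contains $Z(\bG)$, the group $\bS_v^\circ$ is a torus, and $\bS_v/\bS_v^\circ\cong A(v)$. Hence $S_v$ is a $p'$-group and $S_v/S_v^\circ\cong A(v)^F$, where $S_v^\circ=(\bS_v^\circ)^F$.

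\begin{lem}\label{lem:faithful}
The group $A_\ad(v)$ acts faithfully on the top cohomology of $\fB_v$.
\end{lem}
\begin{proof}
We may take $\bG$ simple. We must show that the characters of $A_\ad(v)$ occurring in the Springer correspondence have trivial common kernel. Type $\mathrm A$ is clear. In exceptional types all characters occur, except the sign character for $\mathrm G_2(a_1)$, $\mathrm F_4(a_3)$ and $\mathrm E_8(a_7)$ \cite[\S13.3]{Car93}. This suffices.

For the other types we use \cite[\S\S11--13]{Lus84b}. Let $I$ be the set of even Jordan block sizes of $v$ in the symplectic case, and of odd sizes in the orthogonal case. Let $m_i$ be the multiplicity of $i\in I$. Characters of the component group in the full isometry group correspond to subsets $J\subseteq I$. Those with $\sum_{i\in J}m_i$ even are trivial on $-1$ and yield all characters of $A_\ad(v)$.

In the symbol of $(v,1)$ the entries alternate between the rows, and $i\in I$ corresponds to an interval of length $m_i$. The symbol for $J$ arises by exchanging the rows in the intervals of $J$. It belongs to the Springer correspondence if the defect is unchanged. This happens if $J=\{i\}$ with $m_i$ even, and if $J$ consists of two consecutive members of $\{i\mid m_i\text{ odd}\}$. Under symmetric difference these subsets generate all $J$ with $\sum_{i\in J}m_i$ even.
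\end{proof}

\section{Generalised Gelfand--Graev Representations}\label{sec:gggr}
We use the construction of \cite{Kaw86} in the form given in \cite[\S5]{Tay16} and \cite[\S6]{BDT20}. The Springer isomorphism, invariant form and additive character it requires are chosen compatibly for $\bG$, $\btG$, $\bG_\simc$ and $\bG_\ad$. For $i=1,2$ let $\mathbf U_i$ be generated by the root subgroups of $\lambda$-weight at most $-i$. Pairing with the nilpotent element corresponding to $v$ defines a linear character $\eta_v$ of $U_2$. Exactly one $\xi_v\in\Irr(U_1)$ lies above $\eta_v$, its restriction to $U_2$ is a multiple of $\eta_v$, and $\gamma_v=\Ind_{U_1}^G\xi_v$.

Let $D$ denote Alvis--Curtis duality. A class function is \emph{uniform} if it is a linear combination of Deligne--Lusztig characters.

\begin{thm}[Lusztig, Geck, Malle, Taylor]\label{thm:known}
Let $\cO$ be an $F$-stable unipotent class, $v\in\cO^F$ and $d=\dim\fB_v$.
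\begin{enumerate}
\item[(i)] If $\Phi_G(\chi)=\cO$, then $\sum_{w\in[\cO^F]}\langle\chi^*,\gamma_w\rangle/|A(w)^F|=1/n_\chi$.
\item[(ii)] If $f$ is uniform and vanishes on all unipotent classes having $\cO$ in their boundary, then $\langle Df,\gamma_v\rangle=q^{-d}f(v)$.
\item[(iii)] If $F$ acts trivially on $A(v)$ and $\psi\in\Irr(A(v))$ occurs in $H^{2d}(\fB_v)$, then $\Gamma_\psi=\sum_{b\in A(v)}\psi(b)\gamma_{v_b}$ is uniform.
\item[(iv)] If $Z(\bG)$ is connected, $\Phi_G(\chi)=\cO$ and $\chi(g)\ne0$, then the unipotent part of $g$ lies in $\overline\cO$.
\end{enumerate}
\end{thm}

Parts (i)--(iii) are consequences of Lusztig's formula for GGGRs \cite[7.5, 8.6, 11.2]{Lus92}; see \cite[\S2]{Gec99} and \cite[Remark 3.8]{GM00}. By \cite{Tay16} and \cite{Sho95} they hold for all $q$ and all good $p$ in $\mathrm{GL}_n$ and in adjoint simple groups not of type $\mathrm A$. They pass to products and along isotypic morphisms, using \eqref{eq:split} and \eqref{eq:clifford} for (i). Part (iv) is \cite[Theorem 9.2]{Tay19}.

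The $p'$-group $S_v$ fixes $\xi_v$. Let $\hat\xi_v$ be the canonical extension of $\xi_v$ to $S_vU_1$ \cite[8.16]{Isa76}; it is trivial on $Z(\bG)^F$. For a class function $f$ on $G$ put
\[
\Wh_v(f)(a)=\frac1{|U_1|}\sum_{x\in U_1}f(ax)\overline{\hat\xi_v(ax)}\qquad(a\in S_v).
\]
If $f$ is a character, this is the character of $S_v$ on the \emph{Whittaker space} $\Hom_{U_1}(\hat\xi_v,f)$. Its degree is $\langle f,\gamma_v\rangle$.

\begin{lem}\label{lem:formula}
Let $f$ be uniform and zero on all elements whose unipotent part is not in $\overline\cO$. For $v\in\cO^F$ and $a\in S_v$ we have
\[
\Wh_v(Df)(a)=\pm q^{-d(a)}f(av),
\]
where the sign and the integer $d(a)\ge0$ do not depend on $f$.
\end{lem}
\begin{proof}
Let $\bM=C_\bG(a)^\circ$. Then $p$ is good for $\bM$, and $\lambda$ is associated to $v$ in $\bM$ \cite{FR08}. Our choices restrict to $\bM$ \cite[\S6]{BDT20}, and the resulting groups are the $C_{\mathbf U_i}(a)$.

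By \cite[13.6]{Isa76} we have $\hat\xi_v(ax)=\pm\beta(x)$ for $x\in C_{U_1}(a)$, with a fixed sign and with $\beta$ irreducible. As $\beta$ lies above the restriction of $\eta_v$, it induces to the GGGR $\gamma_v^M$ of $M$. The coset $aU_1$ is the disjoint union of the $U_1$-conjugates of $aC_{U_1}(a)$. Hence
\[
\Wh_v(Df)(a)=\pm\langle(Df)_a,\gamma_v^M\rangle_M,
\]
where $h_a$ denotes the unipotently supported function $x\mapsto h(ax)$ on $M$. By the character formula \cite[4.2]{DL76}, $f_a$ is a combination of Green functions and $(Df)_a=\pm D(f_a)$, with a sign depending only on $\bM$.

Suppose that $f_a(x)\neq0$ and that $v$ lies in the closure of the $\bM$-class of $x$. Then $x\in\cO$. The $\bM$-classes in $\cO\cap\bM$ are closed in $\cO$ \cite[Theorem A]{Ric82}, so $x$ is $\bM$-conjugate to $v$. We may therefore apply Theorem \ref{thm:known}(ii) in $\bM$.
\end{proof}

For a set $\cF$ of irreducible characters with unipotent support $\cO$, and $v\in\cO^F$, put
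\[
X_v=\sum_{\chi\in\cF}\frac1{n_\chi}\Wh_v(\chi^*).
\]

\begin{lem}\label{lem:squeeze}
Suppose $X_v=[S_v:N]^{-1}\Ind_N^{S_v}\mu$, where $N$ is normal in $S_v$ and $\mu$ is an $S_v$-invariant linear character of $N$. Then $[S_v:N]\le|A(v)^F|$.

If equality holds, then $\chi\mapsto\Wh_v(\chi^*)$ is a bijection from $\{\chi\in\cF\mid\langle\chi^*,\gamma_v\rangle\ne0\}$ onto the set of irreducible characters of $S_v$ above $\mu$. Moreover, each such $\chi$ has $n_\chi=|A(v)^F|/\langle\chi^*,\gamma_v\rangle$, and $\langle\chi^*,\gamma_w\rangle=0$ for all $w\in\cO^F$ not $G$-conjugate to $v$.
\end{lem}
\begin{proof}
The constituents of the $\Wh_v(\chi^*)$ are exactly the characters $\theta\in\Irr(S_v)$ above $\mu$. If $\theta$ occurs in $\Wh_v(\chi^*)$, then Theorem \ref{thm:known}(i) gives
\[
\frac{\theta(1)}{[S_v:N]}=\langle X_v,\theta\rangle\ \ge\ \frac1{n_\chi}\ \ge\ \frac{\langle\chi^*,\gamma_v\rangle}{|A(v)^F|}\ \ge\ \frac{\theta(1)}{|A(v)^F|}.
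\]
This proves the bound. If it is attained, all three inequalities are equalities. The first says that $\chi$ is determined by $\theta$. The second says that $\chi^*$ occurs in no other $\gamma_w$. The third says that $\Wh_v(\chi^*)=\theta$.
\end{proof}

\section{The Main Result}\label{sec:main}
Let $\bT$ be an $F$-stable maximal torus in an $F$-stable Borel subgroup, with character group $X$ and Weyl group $W$. Identify the dual torus $\bT^\star\le\bG^\star$ with $(X\otimes\mathbb Z_{(p)})/X$. For $s\in\bT^\star$ let $W^\circ(s)$ be the Weyl group of $C_{\bG^\star}(s)^\circ$.

A \emph{pair} $(s,E)$ consists of such an $s$ and a special character $E$ of $W^\circ(s)$. It is \emph{$F$-stable} if its $W$-orbit is. Let $W(s,E)$ be its stabiliser and put $B(s,E)=W(s,E)/W^\circ(s)$. If $x\in X\otimes\mathbb Z_{(p)}$ represents $s$, then $w\mapsto(wx-x)|_{Z(\bG)}$ defines an embedding
\[
\omega:B(s,E)\to\Irr(Z(\bG)/Z(\bG)^\circ).
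\]
We write $b_E$ for the $b$-invariant of $E$, and $f_E$ for the order of the finite group that Lusztig attaches to the family of $E$.

If $Z(\bG)$ is connected, the orbits of $F$-stable pairs index the families $\cF(s,E)$ into which $\Irr(G)$ is partitioned \cite{Lus84a}. In general, the \emph{family} $\cF(s,E)$ consists of the constituents of the restrictions of all members of all families $\cF(\tilde s,E)$ of $\tilde G$, where $\tilde s$ lifts $s$. It may meet several rational Lusztig series.

The truncated induction $j(E)\in\Irr(W)$ is the Springer character of a class $\cO$ with the trivial local system, and $b_E=\dim\fB_u$ for $u\in\cO$. We call $\cO$ the \emph{support} of the pair. In any characteristic it is the unipotent support of all members of $\cF(s,E)$ \cite[Theorem 3.7]{GM00}.

The following theorem contains Theorem \ref{thm:good}.

\begin{thm}\label{thm:main}
Let $\cO$ be an $F$-stable unipotent class. There is a family $\cF$ with unipotent support $\cO$, and for each $v\in[\cO^F]$ a linear character $\mu_v$ of $S_v/Z(\bG)^F$, with the following properties.
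\begin{enumerate}
\item[(i)] For each $\chi\in\cF$ there is exactly one $v\in[\cO^F]$ with $\langle\chi^*,\gamma_v\rangle\neq0$.
\item[(ii)] For this $v$ we have $\Wh_v(\chi^*)=\mu_v\phi$ with $\phi\in\Irr(A(v)^F)$, and $n_\chi=|A(v)^F|/\phi(1)$.
\item[(iii)] Every $(v,\phi)$ arises in this way from exactly one $\chi\in\cF$.
\end{enumerate}
\end{thm}

The family will come from a pair satisfying the following conditions, where $u\in\cO$.
\begin{enumerate}
\item[(P1)] $(s,E)$ is $F$-stable and has support $\cO$.
\item[(P2)] $f_E=|A_\ad(u)|$.
\item[(P3)] $\omega(B(s,E))$ contains $\Irr(Z(u))$.
\item[(P4)] $j(E)$ occurs once in $\Ind_{W^\circ(s)}^WE$, and the Springer correspondence attaches all other constituents to classes of dimension less than $\dim\cO$.
\end{enumerate}

\begin{prop}\label{prop:pair}
There is a pair $(s_0,E)$ for $\bG_\ad$ whose image $(s,E)$ satisfies (P1)--(P4) in $\bG$, and likewise in every group with the same adjoint quotient.
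\end{prop}

\begin{prop}\label{prop:X}
Let $(s,E)$ satisfy (P1)--(P4) and let $\cF=\cF(s,E)$. For each $v\in\cO^F$ we have $X_v=|A(v)^F|^{-1}\Ind_{S_v^\circ}^{S_v}\mu$ for some $S_v$-invariant linear character $\mu$ of $S_v^\circ$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\cF=\cF(s,E)$ with $(s,E)$ as in Proposition \ref{prop:pair}. Proposition \ref{prop:X} puts us in the equality case of Lemma \ref{lem:squeeze}, and with Theorem \ref{thm:known}(i) this gives (i). By Gallagher's theorem it remains to extend $\mu$ to a linear character of $S_v/Z(\bG)^F$.

It is enough to find $\chi_0\in\cF(s_0,E)\subseteq\Irr(G_\ad)$ with $\langle\chi_0^*,\gamma_v\rangle=1$. Indeed, the pullback of $\chi_0$ to $G$ is a sum of members of $\cF$. One of them then has a one-dimensional Whittaker space at $v$, on which $Z(\bG)^F$ acts trivially, and this affords the extension.

Now $G_\ad$ is a direct product of groups of rational points of adjoint simple groups, and families and GGGRs decompose accordingly. So assume that $\bG$ is adjoint and simple.

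In exceptional types, either $A(v)^F$ is a subgroup of $\fS_3$, or $v$ is distinguished and $S_v^\circ=1$. In the first case the Sylow subgroups of $A(v)^F$ are cyclic. In both cases $\mu$ extends \cite[11.22, 11.31]{Isa76}, and Lemma \ref{lem:squeeze} provides $\chi_0$.

In classical types, conjugate $s_0$ to a rational element of $\bG^\star$. The quasi-simple factors of its centraliser that are not of type $\mathrm A$ come from the eigenvalues $1$ and $-1$ in the natural representation, so the Frobenius does not interchange them. (For triality there is at most one such factor.) Hence every $\chi\in\cF$ has $n_\chi=f_E=|A(v)|$ \cite[Chapter 4]{Lus84a}. By Theorem \ref{thm:known}(i) all the multiplicities $\langle\chi^*,\gamma_v\rangle$ are at most $1$. One of them is non-zero because $X_v\ne0$.
\end{proof}

\begin{rem}
Theorem \ref{thm:known}(i) bounds $n_\chi$ on $\Phi_G^{-1}(\cO)$ by $\max_v|A(v)^F|$. Theorem \ref{thm:main} shows that this bound is attained for every $\bG$, $F$ and $\cO$.
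\end{rem}

\section{Finding the Family}\label{sec:family}
We use the following results, for which see \cite[Propositions 2.3, 2.4]{GH08} and \cite[Theorem 2.11]{Tay14}.

\begin{thm}[H\'ezard, Lusztig, Taylor]\label{thm:HLT}
Let $\cO$ be a unipotent class and $u\in\cO$.
\begin{enumerate}
\item[(i)] Every pair with support $\cO$ has $f_E\le|A_\ad(u)|$. Equality holds for some pair for $\bG_\ad$ with $s$ isolated.
\item[(ii)] If $Z(\bG)$ is connected, $s$ is isolated and equality holds, then (P4) holds.
\item[(iii)] If $\bG$ is simple and $\cO$ is $F$-stable, then some pair satisfies (P1), (P2) and $|B(s,E)|\ge|Z(u)^F|$, with $s$ quasi-isolated in the adjoint quotient of $\bG^\star$.
\end{enumerate}
\end{thm}

We first remove the word ``isolated'' from (ii).

\begin{lem}\label{lem:P4}
A pair with support $\cO$ that satisfies (P2) also satisfies (P4).
\end{lem}
\begin{proof}
Passing to $\btG$, we may assume that the centre is connected. Let $\bL$ be dual to the smallest Levi subgroup containing $C_{\bG^\star}(s)$, and let $\bP=\bL\mathbf V$ be a parabolic subgroup with unipotent radical $\mathbf V$. Let $\cO_\bL$ be the support of $(s,E)$ in $\bL$.

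By \cite[1.3, 1.5, 3.5]{LS79}, $\cO$ is induced from $\cO_\bL$ and $\cO\cap\cO_\bL\mathbf V$ is a single $\bP$-class. Moreover, for $u$ in it with image $u'\in\cO_\bL$, we have $C_\bG(u)^\circ\le\bP$, and $C_\bP(u)$ maps onto the component group $A_\bL(u')$. Therefore
\[
f_E\le|A_\bL(u')|\le|C_\bP(u)/C_\bG(u)^\circ|\le|A(u)|=f_E.
\]
So (P4) holds in $\bL$ by Theorem \ref{thm:HLT}(ii). Also $C_\bG(u)\le\bP$, so the map $\bG\times^\bP\overline{\cO_\bL}\mathbf V\to\overline\cO$ is bijective over $\cO$.

The Springer correspondence turns induction from the Weyl group of $\bL$ into parabolic induction of intersection cohomology complexes \cite[\S8]{Lus84b}. The complex induced from $\mathrm{IC}(\overline{\cO_\bL})$ is supported on $\overline\cO$, and on $\cO$ it is constant of rank one. Complexes induced from classes of smaller dimension than $\cO_\bL$ have supports of dimension less than $\dim\cO$. This gives (P4) in $\bG$.
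\end{proof}

\begin{lem}\label{lem:stable}
Let $\bG$ be simply connected of type $\mathrm D_n$, $\mathrm E_6$ or $\mathrm E_7$, where $p$ is any prime not dividing the index of connection. A pair with $s$ quasi-isolated and $|B(s,E)|=|Z(\bG)|$ is $F$-stable.
\end{lem}
\begin{proof}
We use Bonnaf\'e's classification \cite{Bon05}.

In type $\mathrm E_7$, the group $W^\circ(s)$ has type $\mathrm E_6$, $\mathrm A_7$, $\mathrm D_4\mathrm A_1^2$, $\mathrm A_3^2\mathrm A_1$ or $\mathrm A_2^3$, and $s$ has order $2,2,4,4,6$ respectively. So $s^q=s^{\pm1}$. The claim follows because $-1$ is central in $W$.

In type $\mathrm E_6$ the types are $\mathrm A_2^3$, $\mathrm D_4$, $\mathrm A_1^4$, with $s$ of order $3,3,6$, and the type determines the orbit of $s$. So some $wF$ fixes $s$ and acts on $W^\circ(s)$ by a diagram automorphism normalising the group $B(s,E)$ of order $3$. Being invariant under $B(s,E)$, the character $E$ is respectively of the form $E_1^{\boxtimes3}$, non-degenerate, or of the form $E_1^{\boxtimes3}\boxtimes E_2$. In each case $wF$ fixes it.

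In type $\mathrm D_n$, the element $s$ lifts to $\mathrm{SO}_{2n}$ with eigenvalues $1$ and $-1$ of multiplicity $2a\ge2$ each, the others being $\pm\sqrt{-1}$. Invariance under $B(s,E)$ means that $E=E_1\boxtimes E_1\boxtimes E_2$, with $E_1$ a non-degenerate character of $W(\mathrm D_a)$ and $E_2\in\Irr(\fS_{n-2a})$. The orbit of such a pair is preserved by $s\mapsto s^q$ and by the graph automorphism of order $2$. If $n=4$, then $W^\circ(s)$ has type $\mathrm A_1$ or $\mathrm A_1^4$ and $E$ is the trivial or the sign character. These data determine the orbit, so triality preserves it too.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pair}]
The dual group of $\bG_\ad$ has centre $\Irr(Z(\bG_\simc))$. Let $\Omega$ be the subgroup of characters trivial on $N=\ker(Z(\bG_\simc)\to A_\simc(u))$. We find a pair $(s_0,E)$ for $\bG_\ad$ satisfying (P1), (P2) and
\begin{equation}\label{eq:omega}
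(zs_0,E)\text{ is $W$-conjugate to }(s_0,E)\text{ for all }z\in\Omega.
\end{equation}
This suffices. The group $\Irr(Z(u))$ lies both in $\Omega$ and in the kernel of $\bT_\ad^\star\to\bT^\star$. If $z$ belongs to it and $w$ sends $(s_0,E)$ to $(zs_0,E)$, then $w\in W(s,E)$ and $\omega(w)=z$. So (P3) holds, and (P4) follows from Lemma \ref{lem:P4}.

We may assume that $\bG_\simc$ is simple. Indeed, for an $F$-orbit of $k$ simple factors, choose a pair for one factor and $F^k$, and transport it to the others by $F$.

Suppose $\bG_\simc=\mathrm{SL}_n$, and let $\nu$ be the Jordan type of $u$. Then $\Omega$ is cyclic of order $k$, the $p'$-part of the greatest common divisor of the parts of $\nu$. Take $s_0\in\mathrm{SL}_n$ with characteristic polynomial $(t^k+(-1)^k)^{n/k}$. Take $E$ to be the $k$-fold outer power of the character of $\fS_{n/k}$ labelled by $\nu/k$. Then $j(E)$ is labelled by $\nu$, and $f_E=1$. The roots of the polynomial are permuted by $t\mapsto t^{\pm q}$ and by the $k$th roots of unity. This gives (P1), (P2) and \eqref{eq:omega}.

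In the other types let $\bH=\bG_\simc/N$, whose centre embeds in the component group of $u$ in $\bH$. We claim that some pair $(s,E)$ for $\bH$ satisfies (P1), (P2) and $|B(s,E)|=|Z(\bH)|$. If $F$ acts trivially on $Z(\bH)$, this is Theorem \ref{thm:HLT}(iii). Otherwise $\bH$ is simply connected of type $\mathrm D_n$ or $\mathrm E_6$. We then apply that theorem to a power of $F$ acting trivially on $Z(\bH)$, and the resulting pair is $F$-stable by Lemma \ref{lem:stable}.

The lifts $s_0$ of $s$ form a coset of $\Omega=\Irr(Z(\bH))$, on which $W(s,E)$ is transitive because $\omega$ is onto. So the pairs $(s_0,E)$ lie in a single $W$-orbit. This orbit is $F$-stable and satisfies \eqref{eq:omega}.
\end{proof}

\section{An Almost Character}\label{sec:almost}
Fix a pair satisfying (P1)--(P4), and put $\cF=\cF(s,E)$, $W^\circ=W^\circ(s)$, $B=B(s,E)$ and $d=b_E$. The set $C$ of $w\in W$ such that $wF$ fixes $(s,E)$ is a coset of $W(s,E)$. Write $wF=q\sigma_w$ on $X\otimes\mathbb Q$. The character $E$ occurs exactly once in the $d$th symmetric power of $X\otimes\mathbb Q$, so $\sigma_w$ acts on this copy of $E$ for all $w\in C$. For each of the $|B|$ cosets $c\subseteq C$ of $W^\circ$ put
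\[
R_c=\frac1{|W^\circ|}\sum_{w\in c}\tr(\sigma_w,E)\,R_{\bT_w}^\bG(s),\qquad\text{and let}\qquad R=\frac1{|B|}\sum_cR_c.
\]
Let $R^{(n)}$ be the function defined in the same way using $F^n$.

Springer fibres have no odd cohomology, and for $n$ sufficiently divisible all eigenvalues of $F^n$ on $H^{2i}(\fB_v)$ equal $q^{ni}$. The Green function of $\bT_w$ takes the value $\sum_i\tr(wF,H^{2i}(\fB_v))$ at $v$, where $W$ acts trivially on $H^0$. For these facts see \cite[\S24]{Lus85}, \cite{Sho87} and \cite[Theorem 2.2]{Sho95}.

\begin{lem}\label{lem:R}
\leavevmode
\begin{enumerate}
\item[(i)] $R_c(v)=q^d$ for all $c$ and all $v\in\cO^F$.
\item[(ii)] $DR=\sum_{\chi\in\cF}\chi^*/n_\chi$, and $R$ satisfies the hypothesis of Lemma \ref{lem:formula}.
\item[(iii)] The values of $R$ are algebraic integers. If $R(g)\neq0$, then $R^{(n)}(g)\ne0$ for all sufficiently divisible $n$.
\end{enumerate}
\end{lem}
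\begin{proof}
(i) The value $R_c(v)$ is the trace of Frobenius on $\Hom_{W^\circ}(E,H^*(\fB_v))$. Every constituent of $H^*(\fB_v)$ is attached to a class whose closure contains $\cO$. By (P4) only $j(E)$ contributes. It occurs once, as the image of $H^{2d}$ of the flag variety. Hence
\[
R_c(v)=q^d\,|W^\circ|^{-1}\sum_{w\in c}\tr(\sigma_w,E)^2=q^d.
\]

(ii) Put $m=[\tilde G:G]$. By Lang's theorem, $s$ has exactly $m$ lifts $\tilde s$ fixed by $cF$. For each of them, $R_c$ is the restriction of an almost character $\tilde R$ of $\tilde G$. This has norm $1$ and equals $\sum\pm\tilde\chi/n_{\tilde\chi}$, summed over $\cF(\tilde s,E)$ \cite[4.23, 4.26]{Lus84a}. By Theorem \ref{thm:known}(iv), $\tilde R$ and hence $R$ have the required vanishing property.

Write $D\tilde R=\sum\varepsilon_{\tilde\chi}\tilde\chi^*/n_{\tilde\chi}$, and pair this with $\sum_v\gamma_v/|A_\ad(v)^F|$, formed in $\tilde G$. By (i), Theorem \ref{thm:known}(i),(ii) and \eqref{eq:mass} we get $1=\sum\varepsilon_{\tilde\chi}n_{\tilde\chi}^{-2}$. Since $\sum n_{\tilde\chi}^{-2}=1$, every $\varepsilon_{\tilde\chi}$ is $+1$.

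There are $m|B|$ lifts $\tilde s$ in all. The group $B$ permutes them freely, and two give the same family exactly when they lie in the same orbit. Summing over them gives
\[
m\,DR=\sum_{\tilde\chi}n_{\tilde\chi}^{-1}\Res^{\tilde G}_G\tilde\chi^*,
\]
where $\tilde\chi$ runs once over the characters lying above members of $\cF$. With $r$ as in \eqref{eq:clifford}, a given $\chi\in\cF$ lies below $m/r$ of them. So the coefficient of $\chi^*$ in $DR$ is $1/(rn_{\tilde\chi})=1/n_\chi$.

(iii) Let $K_s$ be the unshifted complex on $\bG$ induced from the Kummer local system on $\bT$ defined by $s$. The stabiliser of $s$ in $W$ acts on $K_s$. Each $w\in C$ defines a Frobenius structure on $K_s$, compatible with this action, whose characteristic function is $R_{\bT_w}^\bG(s)$ \cite[Corollary 2.3]{Sho95}. So $R$ is the characteristic function of $K=(K_s\otimes E)^{W(s,E)}$, and $R^{(n)}$ is that of $K$ for $F^n$.

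The stalk of $K_s$ at $g$ is a direct sum of copies of the cohomology of a Springer fibre for the connected centraliser of the semisimple part of $g$. So the stalk of $K$ at $g$ lives in even degrees, and for $n$ sufficiently divisible the eigenvalues of $F^n$ in degree $2i$ equal $q^{ni}$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:X}]
\emph{Step 1: $X_v$ is induced from a normal subgroup.} By Lemmas \ref{lem:formula} and \ref{lem:R} and Theorem \ref{thm:known}(ii),
\[
X_v(a)=\Wh_v(DR)(a)=\pm q^{-d(a)}R(av),\qquad X_v(1)=1.
\]
So $X_v(a)$ is integral away from $p$. It is also integral at $p$, since the $n_\chi$ are prime to $p$. Thus it is an algebraic integer.

As $X_v(1)=1$, the number $X_v(a)$ is a weighted average, with positive rational weights, of the eigenvalues of $a$ on the Whittaker spaces of the $\chi^*$, $\chi\in\cF$. All its Galois conjugates therefore have absolute value at most $1$. Taking the norm, we see that either $X_v(a)=0$ or all these eigenvalues coincide. Hence
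\[
N_v=\{a\in S_v\mid R(av)\ne0\}
\]
is the normal subgroup of elements acting on all these spaces by one common scalar $\mu(a)$, and $X_v=[S_v:N_v]^{-1}\Ind_{N_v}^{S_v}\mu$. Lemma \ref{lem:squeeze} gives $[S_v:N_v]\le|A(v)^F|$.

It remains to show that every $a\in N_v$ lies in $\bS_v^\circ$. Step 1 applies to all powers of $F$. By Lemma \ref{lem:R}(iii) we keep $a\in N_v$ on replacing $F$ by a sufficiently divisible power. So assume that $F$ is split, fixes a lift $\tilde s$ of $s$, acts trivially on $A(v)$, and has only the eigenvalue $q^i$ on $H^{2i}(\fB_v)$.

\emph{Step 2: $a\in Z(\bG)\bS_v^\circ$.} Let $\bM=C_\bG(a)^\circ$, choose $g\in\bM$ with $g^{-1}F(g)=a$, and put $v'=gvg^{-1}$. This is the twist of $v$ by $a$. We may take $\bS_{v'}=g\bS_vg^{-1}$, so that $a\in S_{v'}$. Since $a$ is central in $\bM$, conjugation by $g$ preserves the Green functions of $M$. By the character formula,
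\begin{equation}\label{eq:twist}
f(av')=f(av)\qquad\text{for all uniform }f.
\end{equation}
Taking $f=R$ shows that $a\in N_{v'}$.

For $E'$ in the family of $E$, consider the almost character
\[
f_{E'}=|W^\circ|^{-1}\sum_{w\in W^\circ}E'(w)R^{\btG}_{\tilde\bT_w}(\tilde s).
\]
These functions lie in the span of $\cF(\tilde s,E)$, and they span the uniform projections of its members \cite[4.23]{Lus84a}. Their restrictions to $G$ are combinations of members of $\cF$ and satisfy the hypothesis of Lemma \ref{lem:formula}. Since $a$ acts on the Whittaker spaces by a common scalar, that lemma shows that $f_{E'}(av)=\kappa f_{E'}(v)$ with $\kappa=q^{-d}R(av)\ne0$. The same holds at $v'$, with the same $\kappa$ by \eqref{eq:twist}. Using \eqref{eq:twist} once more we obtain $f_{E'}(v')=f_{E'}(v)$.

Put $V_{E'}^i=\Hom_{W^\circ}(E',H^{2i}(\fB_v))$. For $b\in A_\ad(v)$ we have
\begin{equation}\label{eq:values}
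f_{E'}(v_b)=\sum_iq^i\tr(b,V^i_{E'}).
\end{equation}
So the equality $f_{E'}(v')=f_{E'}(v)$ forces $a$ to act trivially on every $V_{E'}^i$.

We claim that each $\psi\in\Irr(A_\ad(v))$ occurring in $H^{2d}(\fB_v)$ occurs in some $V_{E'}^i$. We work in $\tilde G$ and note that $\psi$ is real valued. If the claim fails for $\psi$, then $\langle Df_{E'},\Gamma_\psi\rangle=0$ for all $E'$, by \eqref{eq:values} and Theorem \ref{thm:known}(ii). Since $\Gamma_\psi$ is uniform, it follows that $\langle\tilde\chi^*,\Gamma_\psi\rangle=0$ for all $\tilde\chi\in\cF(\tilde s,E)$.

But this family contains a character with $n_{\tilde\chi}=f_E=|A_\ad(v)|$. For this character Theorem \ref{thm:known}(i) reads $\sum_{b\in A_\ad(v)}\langle\tilde\chi^*,\gamma_{v_b}\rangle=1$. Exactly one element $b_0$ contributes, so $b_0$ is central, and $\langle\tilde\chi^*,\Gamma_\psi\rangle=\psi(b_0)\neq0$. This contradiction proves the claim. By Lemma \ref{lem:faithful}, the image of $a$ in $A_\ad(v)$ is trivial.

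\emph{Step 3: $a\in\bS_v^\circ$.} As $\bS_v^\circ$ is divisible, we can write $a=zt^e$ with $z\in Z(\bG)$, $t\in\bS_v^\circ$ and $e=|A(v)|!$. Replacing $F$ by a further power, we may assume that it fixes $z$ and $t$. The index of $N_v$ divides $e$, so $t^e\in N_v$. Hence $z\in N_v$, that is, $R(zv)\ne0$.

Let $x$ represent $s$. For $w\in C=W(s,E)$, the character of $T_w$ defined by $s$ is the restriction of
\[
(qw-1)x=(q-1)x+q(wx-x).
\]
Its value at $z$ is $\zeta\cdot\omega(w)(z)$, where the root of unity $\zeta$ does not depend on $w$. By Lemma \ref{lem:R}(i),
\[
R(zv)=\zeta q^d\,|B|^{-1}\sum_{w\in B}\omega(w)(z).
\]
So every character in $\omega(B)$ is trivial on $z$. By (P3) the image of $z$ in $A(v)$ is trivial, and $a\in\bS_v^\circ$.

We have shown, for the original $F$, that $N_v\le S_v^\circ$. The index bound of Step 1 now gives $N_v=S_v^\circ$.
\end{proof}

\section{The Case of Bad Characteristic}\label{sec:bad}
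Now let $p$ be arbitrary. If $\Phi_G(\chi)=\cO$, then
\[
\sum_{v\in[\cO^F]}\chi(v)/|A(v)^F|=\pm q^{\dim\fB_v}/n_\chi
\]
by \cite[Theorem 3.7]{GM00}. Hence
\begin{equation}\label{eq:divides}
(n_\chi)_{p'}\ \text{ divides }\ \operatorname{lcm}\{|A(v)^F|\mid v\in\cO^F\}.
\end{equation}

Let $\Lambda$ be the group of linear characters of $G_\ad$ that are trivial on the image of $G_\simc$. Let $\Lambda(v)$ consist of those that are trivial on $C_{G_\ad}(v)$. For $\chi_0\in\Irr(G_\ad)$ let $\Lambda(\chi_0)$ consist of those that fix $\chi_0$. We call $\chi_0$ \emph{adapted} to $v\in\cO^F$ if
\[
\Phi_{G_\ad}(\chi_0)=\cO,\qquad(n_{\chi_0})_{p'}=|A_\ad(v)^F|_{p'},\qquad\Lambda(\chi_0)=\Lambda(v).
\]

\begin{lem}\label{lem:adapted}
If $\chi_0$ is adapted to $v$, then each constituent $\chi$ of its pullback to $G$ has unipotent support $\cO$ and $(n_\chi)_{p'}=|A(v)^F|_{p'}$. If $p$ is good, adapted characters exist for all $v$.
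\end{lem}
\begin{proof}
Inflate $\chi_0$ to $\tilde G$. The number $r$ in \eqref{eq:clifford} is the number of elements of $\Lambda(\chi_0)=\Lambda(v)$ that are trivial on the image of $G$. This is the number of $G$-classes in the $\tilde G$-class of $v$. The first claim follows from \eqref{eq:split} and \eqref{eq:clifford}.

If $p$ is good, take $\chi_0=\chi_{v,1}$ for $\bG_\ad$. Exactly one constituent $\chi$ of its pullback to $G_\simc$ has $\langle\chi^*,\gamma_v\rangle\ne0$. By Theorem \ref{thm:main}(i) for $\bG_\simc$, the stabiliser of $\chi$ in $G_\ad$ is then the stabiliser of the $G_\simc$-class of $v$. The annihilators in $\Lambda$ of these two stabilisers are $\Lambda(\chi_0)$ and $\Lambda(v)$.
\end{proof}

For exceptional groups we need some tabulated facts. A class that is a unipotent support corresponds, through its Springer character, to a class in good characteristic \cite[Remark 3.9]{GM00}, and it bears the same label. Put $A=A_\ad(v)$ and $m=|A|_{p'}$, and let $A_0$ be the adjoint component group in good characteristic.
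\begin{enumerate}
\item[(T1)] We have $m=|A_0|_{p'}$. If $m>1$, then either $A\cong A_0$, or $(p,m)=(2,3)$, or $(p,m)=(3,2)$ and $A$ is abelian. For $\mathrm E_8(b_6)$ and $p=3$ we have $|A|=2$. See \cite{Spa85} and \cite[Chapter 22]{LS12}.
\item[(T2)] If $Z(\bG_\simc)\ne1$, then whether it has trivial image in $A_\simc(v)$ does not depend on $p$. Indeed, this happens exactly when it lies in the connected centre of the Levi subgroup named by the label.
\item[(T3)] For $p=2$, the class $\mathrm E_7(a_5)$ of $\mathrm E_8$ is not a support, and the only non-special support in $\mathrm E_6$ is $2\mathrm A_2+\mathrm A_1$. For $p=3$, the classes $\mathrm A_5+\mathrm A_1$ of $\mathrm E_7$ and $\mathrm E_6(a_3)+\mathrm A_1$ of $\mathrm E_8$ are not supports. See \cite[Proposition 4.3 and Table 1]{Gec21}.
\end{enumerate}
Data on classes and families in good characteristic are taken from \cite[Chapter 13]{Car93}.

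\begin{proof}[Proof of Theorem \ref{thm:bad}]
Products of adapted characters are adapted, and the hypothesis on $\cO$ passes to the factors of $G_\simc$. By Lemma \ref{lem:adapted} it suffices to find an adapted character when $\bG=\bG_\simc$ is simple and $p$ is bad. In classical types $p=2$, $Z(\bG)=1$ and $A(v)$ is a $2$-group. Then any character with support $\cO$ will do, by \eqref{eq:divides}. So let $\bG$ be exceptional.

We first note the following.
\begin{enumerate}
\item[($*$)] If an $F$-stable pair for $\bG_\ad$ has support $\cO$ and $f_E=|A_0|$, then its family contains a character $\chi_0$ with $(n_{\chi_0})_{p'}=|A^F|_{p'}$.
\end{enumerate}
Indeed, $W^\circ(s)$ has at most one factor not of type $\mathrm A$, and the group of the family is the symmetric group $A_0$. So the generic denominators include all the orders $|C_{A_0}(b)|$. Now go through the cases of (T1), using that all automorphisms of $A_0$ are inner.

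\emph{Case 1: $Z(v)=1$ and $m=1$.} Here $\Lambda(v)=1$ by \eqref{eq:split}. By \eqref{eq:clifford} and \eqref{eq:divides}, any $\chi_0\in\Irr(G_\ad)$ with support $\cO$ is adapted. One exists by hypothesis if $Z(\bG)=1$.

In type $\mathrm E_6$ with $p=2$, the class $2\mathrm A_2+\mathrm A_1$ has $Z(v)\ne1$. So $\cO$ is special by (T3), and we take a unipotent character.

In type $\mathrm E_7$ with $p=3$, take a pair for $\bG_\ad$ with support $\cO$, and represent $s$ by a point of the closed fundamental alcove. Some vertex of the face containing this point has mark prime to $3$. Truncated induction from a parabolic subgroup preserves special characters, so we may replace $s$ by that vertex. Then $s^4=1$, and the pair is $F$-stable because $-1\in W$.

\emph{Case 2: $Z(v)=1$ and $m>1$.} Take an isolated pair in good characteristic with $f_E=|A_0|>1$, as in Theorem \ref{thm:HLT}(i). Then $W^\circ(s)$ has a factor not of type $\mathrm A$. If $W^\circ(s)=W$ we take $s=1$. Otherwise its type is one of
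\[
\mathrm B_4,\quad\mathrm C_3\mathrm A_1,\quad\mathrm D_6\mathrm A_1,\quad\mathrm D_8,\quad\mathrm E_7\mathrm A_1,\quad\mathrm D_5\mathrm A_3,\quad\mathrm E_6\mathrm A_2,
\]
and $s$ has order $2$, except for the orders $4$ and $3$ in the last two types.

If $p$ does not divide the order of $s$, then the pair exists in characteristic $p$ and is $F$-stable. (When $s\ne1$, use $s^q=s^{\pm1}$ and $-1\in W$.) Its image for $\bG$ has $B(s,E)=1$, so $\Lambda(\chi_0)=1$ for all $\chi_0$ in its family, and ($*$) applies. Two possibilities remain.

Suppose $p=2$. Then $3$ divides $f_E$, so the type is $\mathrm E_7\mathrm A_1$, $A_0=\fS_3$ and $b_E\in\{7,8,16,17\}$. Thus $\cO$ is $\mathrm E_8(b_5)$, $\mathrm E_8(a_6)$ or $\mathrm E_7(a_5)$. The last is excluded by (T3). The other two support unipotent families with group $\fS_3$, and ($*$) applies.

Suppose $p=3$. Then the type is $\mathrm E_6\mathrm A_2$. Either $A_0=\fS_2$ and $b_E\in\{3,4,6,15,16,18\}$, or $A_0=\fS_3$ and $b_E\in\{7,8,10\}$. Only one $E$ has $b_E=18$. Its support is $\mathrm E_6(a_3)+\mathrm A_1$, because by (T3) the isolated pair of that class cannot exist in characteristic $3$. So this value is excluded, and $\cO$ is one of
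\[
\mathrm E_8(a_3),\ \mathrm E_8(a_4),\ \mathrm E_8(a_5),\ \mathrm D_6(a_1),\ \mathrm E_8(b_5),\ \mathrm E_8(a_6),\ \mathrm E_8(b_6).
\]
The first six support unipotent families with group $A_0$, and ($*$) applies. The last has $|A|=2$ and supports a unipotent character with $n_{\chi_0}=2$.

\emph{Case 3: $Z(v)\neq1$.} Here either the type is $\mathrm E_6$ and $p=2$, or it is $\mathrm E_7$ and $p=3$. By (T2) and Theorem \ref{thm:HLT}(iii) there is a pair for $\bG$ in good characteristic with $s$ quasi-isolated, $f_E=|A_0|$ and $|B(s,E)|=|Z(\bG)|$. By the list in the proof of Lemma \ref{lem:stable}, $p$ divides the order of $s$ only if that order is $6$. Then $W^\circ(s)$ has type $\mathrm A_1^4$ or $\mathrm A_2^3$, and $W^\circ(s^p)$ has type $\mathrm D_4$ or $\mathrm E_6$ respectively.

In this situation $E$ is not the sign character, as otherwise $\cO$ would be $\mathrm A_5$ or $\mathrm A_5+\mathrm A_1$, against (T3). Since $E$ is invariant under $B(s,E)$, we have $b_E\le3$ in the first case and $b_E\in\{0,1,2,3,5,6,7\}$ in the second. The non-special classes have $\dim\fB_u=4$ in $\mathrm D_4$ and $\dim\fB_u\in\{4,8,9,16\}$ in $\mathrm E_6$. So the truncated induction $E'$ of $E$ to $W^\circ(s^p)$ is special. We replace the pair by $(s^p,E')$, which has the same properties.

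The pair now exists in characteristic $p$ and is $F$-stable by Lemma \ref{lem:stable}. As in the proof of Proposition \ref{prop:pair}, it lifts to an $F$-stable pair for $\bG_\ad$. The group $B(s,E)$ fixes each unipotent character in the family of $E$ \cite[Theorem 4.5.11]{GM20}. So $\Lambda(\chi_0)=\Lambda$ for all $\chi_0$ in the lifted family \cite[5.1]{Lus88}.

By ($*$) it remains to show that $\Lambda(v)=\Lambda$. By \eqref{eq:split} this amounts to the surjectivity of $A(v)^F\to A^F$, which is clear if $|A|$ is prime to $|Z(\bG)|$. Otherwise the type is $\mathrm E_7$ and $|A|_2=2$. Then $A(v)$ has a normal $2$-complement, and the quotient $Q$ has order $4$. As $Q$ is abelian, the action of $F$ on it does not depend on $v\in\cO^F$.

Some $\chi_0$ in the family has even $n_{\chi_0}$, so the constituents $\chi$ of its pullback to $G$ have $4\mid n_\chi$. By \eqref{eq:divides}, $4$ divides $|A(w)^F|$ for some $w\in\cO^F$, so $F$ acts trivially on $Q$. Since $Z(v)$ embeds in $Q$, any $y\in A(v)$ with $y^{-1}F(y)\in Z(v)$ is fixed by $F$. This is the required surjectivity.
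\end{proof}

\begin{rem}\label{rem:sharp}
Let $\bG$ be of type $\mathrm G_2$ with $p=3$. The regular class has $|A(v)^F|=3$ for all rational $v$, yet it supports only semisimple characters, and these have $n_\chi=1$. The class $\mathrm G_2(a_1)$ has $|A(v)|=2$, yet it supports a unipotent character with $n_\chi=6$. The class $\mathrm A_1$ supports no character \cite[Table 1]{Gec21}. So in bad characteristic the $p$-part of $n_\chi$ can fall short of that of $|A(v)^F|$ or exceed it, and $\Phi_G$ need not be surjective.
\end{rem}

\end{document}
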